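\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\epsilon}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title[A sharp condition for gradient bounds]
{A sharp condition for gradient bounds in degenerate viscous Hamilton--Jacobi
equations and application to large time behavior of systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove gradient bounds for the equation
$-\tr(\sigma\sigma^TD^2u)+H(x,Du)=f$, with an arbitrarily degenerate diffusion,
under a noncharacteristic condition: after the Stratonovich correction, $|H|$
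grows at least linearly along the covectors which annihilate the columns of
$\sigma$ and their brackets. Neither convexity, nor superlinearity, nor
largeness of $H$ is needed. For Hamiltonians homogeneous of degree one, the
condition is also necessary for the associated H\"older estimate.
It follows that the Lions--Papanicolaou--Varadhan theorem on the ergodic
problem holds for every sum of squares of $C^2$ vector fields when $H$ is
linearly coercive, and we show that no lower power of $|p|$ suffices.
We also treat Bellman equations with finitely many diffusions, and the large
time behavior of weakly coupled systems in which no equation is elliptic or
superlinear.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the large time behavior of the weakly coupled system
\begin{equation}\label{C}
\left\{\begin{array}{ll}
\displaystyle \partial_tu_i-\tr(A_i(x)D^2u_i)+H_i(x,Du_i)+\sum_{j=1}^md_{ij}u_j=0
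&\text{in }\T^N\times(0,\infty),\\
u_i(\cdot,0)=u_{0i},&1\le i\le m,
\end{array}\right.
\end{equation}
and, above all, with the estimates on which it rests. Here $\T^N=\R^N/\mathbb Z^N$,
the matrices $A_i=\sigma_i\sigma_i^T$ may degenerate, the $H_i$ need not be
convex, and the coupling is monotone and irreducible. One expects that
\begin{equation}\label{conv}
u_i(\cdot,t)+ct\to v_i\quad\text{uniformly as }t\to\infty,
\end{equation}
where $c\in\R$ and $v$ solve the ergodic problem
\begin{equation}\label{E}
-\tr(A_i(x)D^2v_i)+H_i(x,Dv_i)+\sum_{j=1}^md_{ij}v_j=c\quad\text{in }\T^N,\quad 1\le i\le m.
\end{equation}
For instance, we obtain \eqref{conv} on $\T^2$ for
\begin{equation}\label{model}
\left\{\begin{array}{l}
\partial_tu_1-\partial_{x_1}^2u_1+a(x)|Du_1|+u_1-u_2=f_1(x),\\[1mm]
\partial_tu_2-\partial_{x_2}^2u_2+B(x)\cdot Du_2+u_2-u_1=f_2(x),
\end{array}\right.
\end{equation}
with arbitrary Lipschitz coefficients such that $a>0$. Neither equation is
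uniformly parabolic anywhere, neither Hamiltonian is superlinear, and the
second one is not coercive.
\smallskip

The main obstacle is already present for one equation. To solve the ergodic
problem, one looks for a gradient bound independent of $\e>0$ for
\begin{equation}\label{AE}
\e\phi^\e-\tr(A(x)D^2\phi^\e)+H(x,D\phi^\e)=0\quad\text{in }\T^N.
\end{equation}
When $A=0$, coercivity of $H$ is enough \cite{lpv}. For second order
equations, Barles and Souganidis \cite{bs01} identified two mechanisms,
uniform ellipticity and superlinear growth of $H$. Ley and Nguyen \cite{ln16}
combined them, and treated systems in which each equation enjoys one or the
other. The basic equation of stochastic control with bounded drift, where
$H=a(x)|p|-f(x)$ and $A$ is degenerate, enjoys neither. The general bounds
available for it come from the condition of Lions and Souganidis \cite{ls05},
see also \cite{ac18}, which asks that $a^2$ be large compared with
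$|\sigma|^2(|Da|+|D\sigma|^2)$. In the study of large time behavior in
\cite{ln14}, the gradient bound for this equation is an assumption.
\smallskip

We show that the relevant condition is geometric. Let $X_k$ be the vector
fields given by the columns of $\sigma$, and rewrite the operator as
\[
-\tr(AD^2u)+H(x,Du)=-\sum_kX_k^2u+\hH(x,Du).
\]
Call a unit covector $p$ at $x$ \emph{characteristic} if it annihilates all the
$X_k$ and all the brackets $[X_j,X_k]$. For Hamiltonians with the natural
growth \eqref{std}, our results are, roughly, as follows.
\begin{itemize}
\item If $|\hH|$ grows at least linearly in the characteristic directions,
then continuous solutions are Lipschitz for Lipschitz right-hand sides and
$C^{0,1/2}$ for bounded ones, with explicit estimates (Theorem~\ref{grad}).
If $H$ is homogeneous of degree one, the second estimate holds
\emph{if and only if} $\hH$ vanishes in no characteristic direction
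(Theorem~\ref{iff}).
\item If $\hH$ itself grows at least linearly in these directions, then
$|D\phi^\e|$ is bounded independently of $\e$ and the ergodic problem is
solvable (Theorem~\ref{erg}). Both conclusions may fail if the growth is
$|p|^\gamma$ with $\gamma<1$, or if it is assumed for $H$ instead of $\hH$
(Examples~\ref{exgamma} and~\ref{exito}). The result extends to Bellman
equations with finitely many diffusions (Theorem~\ref{bell}).
\item For systems with linear growth, one such equation is enough to solve
\eqref{E}, whatever the others are (Theorem~\ref{sys}). The convergence
\eqref{conv} holds if the vector fields of all the equations have no common
nontrivial closed invariant set (Theorem~\ref{ltb}).
\end{itemize}
In particular, for every $\sigma\in C^2$, the equations
\begin{equation}\label{lpv}
-\sum_kX_k^2v+G(x,Dv)=c\qquad\text{and}\qquad -{\rm div}(ADv)+G(x,Dv)=c
\end{equation}
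have Lipschitz solutions, for a suitable $c$, as soon as $G$ satisfies
\eqref{std} and $G\ge\nu|p|-C$ for some $\nu>0$, however small. The first order, uniformly
elliptic, superlinear and step two subelliptic cases all fall under the same
condition.
\smallskip

The gradient bound comes from the maximum principle applied to (a
regularization of)
\[
|Du|^2+K\sum_k|X_ku|^2+\Lambda K^2(u-\min u)^2,\qquad K\text{ large}.
\]
The second term produces the good quantity $K\sum_{j,k}|X_jX_ku|^2$. The trace
of the matrix $(X_jX_ku)$ is $\hH$ up to the right-hand side, and its
antisymmetric part consists of the brackets. Under our condition we therefore
gain a multiple of $K|Du|^2$, with $K$ at our disposal. The commutators this
creates are paid for by the other two terms. The dependence on $K$ is precise
enough to interpolate down to bounded right-hand sides, and the oscillation is
then controlled by a strong maximum principle which takes the curvature of the
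orbits of the $X_k$ into account.
\smallskip

Several ingredients have a history. Extracting $H^2$ from the equation in
Bernstein's method is classical \cite{ls05,clp10,at15}. Weighting horizontal
and vertical gradients differently is a device of hypocoercivity and of
sub-Riemannian geometry \cite{vi09,bg17}, where it serves to recover brackets
for linear equations. Our point is that the same weight amplifies the
Hamiltonian. The propagation of maxima along vector fields is due to Bony
\cite{bo69}, see \cite{bd99} for viscosity solutions, and the role of $\hH$
reflects the support theorem \cite{sv72}. The deduction of \eqref{conv} from a
strong maximum principle follows \cite{bs01,ln16}.

Further estimates in the elliptic case are in \cite{il90,ln17}, and in the
superlinear case in \cite{clp10,at15,bgi26}. Ergodicity under nondegeneracy,
hypoellipticity or controllability assumptions is studied in \cite{al98,ab10},
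and convergence for degenerate equations with uniformly convex Hamiltonians
in \cite{cgmt15}. When the diffusion depends on the gradient, as for forced
mean curvature motion, positivity of the forcing is not enough \cite{cm14}.
Our results do not contain those of \cite{ln16}: we need $\sigma\in C^1$, so
that brackets are defined, and the growth condition \eqref{std}. Infinite
families of controlled diffusions are not treated.
\smallskip

Section~\ref{sec:scal} is devoted to scalar equations and ends with the
examples and the Bellman equation. Systems are studied in
Section~\ref{sec:sys}. The appendix gathers the standard tools.

\section{Gradient bounds for degenerate equations}\label{sec:scal}

We identify functions on $\T^N$ with periodic functions on $\R^N$, and
differential inequalities are meant in the viscosity sense. Set
\[
F[u]=-\tr(A(x)D^2u)+H(x,Du),\qquad A=\sigma\sigma^T.
\]
Our standing assumption is
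\begin{equation}\label{std}
\left\{\begin{array}{l}
\sigma\in C^1(\T^N;\R^{N\times n}),\quad H\in W^{1,\infty}_{\rm loc}(\T^N\times\R^N),\quad
|\sigma|+|D\sigma|+|H(\cdot,0)|\le C_0,\\[1mm]
|H_x|+(1+|p|)|H_p|\le C_0(1+|p|+|H|)\quad\text{a.e.}
\end{array}\right.
\end{equation}
We say that $H$ has \emph{linear growth} if moreover $|H|\le C(1+|p|)$. In that
case $|H_p|\le C$ and $|H_x|\le C(1+|p|)$.

Let $\sigma_k$ be the columns of $\sigma$, $X_k=\sigma_k\cdot D$ and
$Xu=\sigma^TDu$. Define
\begin{gather*}
b=\sum_kD\sigma_k\,\sigma_k,\qquad \hH(x,p)=H(x,p)+b(x)\cdot p,\qquad
\sigma_{jk}=D\sigma_k\,\sigma_j-D\sigma_j\,\sigma_k,\\
R(x,p)=\sum_k|\sigma_k(x)\cdot p|+\sum_{j<k}|\sigma_{jk}(x)\cdot p|,\qquad
\Sigma=\{(x,p):|p|=1,\ R(x,p)=0\}.
\end{gather*}
Thus $\sum_kX_k^2=\tr(AD^2)+b\cdot D$, $[X_j,X_k]=\sigma_{jk}\cdot D$, and
$\Sigma$ is the characteristic set. We use the \emph{noncharacteristic
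condition}
\begin{equation}\label{NC}
|\hH(x,p)|\ge\nu|p|-C_0(1+R(x,p))\quad\text{for some $\nu>0$ and all }(x,p),
\end{equation}
and its one-sided version, \emph{coercivity on the characteristic set},
\begin{equation}\label{Co}
\hH(x,p)\ge\nu|p|-C_0(1+R(x,p))\quad\text{for some $\nu>0$ and all }(x,p).
\end{equation}
By the \emph{data} we mean $N,n,\nu,C_0$ and a modulus of continuity $\omega$
of $D\sigma$.

\subsection{Gradient bounds under the noncharacteristic condition}

\begin{thm}\label{grad}
Assume \eqref{std} and \eqref{NC}. There are $K_0,C\ge1$, depending only on
the data, such that the following holds for every $u\in C(\T^N)$.
\begin{itemize}
\item[(i)] If $F[u]=f$ with $f\in W^{1,\infty}(\T^N)$, then $u$ is Lipschitz and,
for all $K\ge K_0$,
\[
|Du|_\infty\le C\big(1+|f|_\infty+K\osc u+K^{-1/2}|Df|_\infty\big).
\]
\item[(ii)] If $-M\le F[u]\le M$, then, for all $x,y$,
\[
|u(x)-u(y)|\le C\big(M\osc(u)\,|x-y|\big)^{1/2}+C(1+M+\osc u)|x-y|.
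\]
\end{itemize}
\end{thm}

The proof uses two lemmas, stated in terms of the seminorms
\[
\|w\|_K=\big|(|Dw|^2+K|Xw|^2)^{1/2}\big|_\infty,\qquad K\ge1.
\]
They are lower semicontinuous for uniform convergence, and
$\|w\|_K\le\|w\|_{K'}\le(K'/K)^{1/2}\|w\|_K$ when $K\le K'$.

\begin{lem}\label{bern}
Assume \eqref{std} and \eqref{NC}, with $\sigma$ and $H$ smooth. There are
$K_0,C_1\ge1$, depending only on the data, such that, if $K\ge K_0$, $u$ is
smooth on $\T^N\times[0,T]$ and $f=\partial_tu+F[u]$, then
\[
\max_t\|u\|_K\le C_1\Big(1+|f|_\infty+|\partial_tu|_\infty+K\osc u
+K^{-1}\max_t\|f\|_K+\|u(\cdot,0)\|_K\Big).
\]
The oscillation is taken over $\T^N\times[0,T]$. The last term may be dropped
if $u$ does not depend on $t$.
\end{lem}

\begin{proof}
The constants $c,C>0$ depend only on the data.

\step{1. The linearized operator.}
Put $p=Du$, $W=D^2u\,\sigma$, $X^2u=(X_kX_ju)_{k,j}$, $S=1+|p|+|H(x,p)|$ and
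\[
L=\partial_t-\tr(AD^2)+H_p(x,p)\cdot D .
\]
Then $L(w_1w_2)=w_1Lw_2+w_2Lw_1-2Xw_1\cdot Xw_2$, and $|Xp|=|W|$. We have
$Lu=f+H_p\cdot p-H$ and, differentiating the equation,
$Lp_l=f_{x_l}-H_{x_l}+2\sum_k\partial_l\sigma_k\cdot D^2u\,\sigma_k$.
By \eqref{std},
\begin{equation}\label{Lup}
|Lu|\le|f|+CS,\qquad |Lp-Df|\le C(|W|+S).
\end{equation}

Let $\tau$ be the convolution of $\sigma$ with an even mollifier at scale
$h\le1$, where $h$ is so small that $\omega_h:=\omega(h)\le1/2$. Then
\[
|\tau-\sigma|\le h\omega_h,\qquad|D\tau-D\sigma|\le\omega_h,\qquad|D^2\tau|\le C\omega_h/h.
\]
Set $q=\tau^Tp$. Its components satisfy
\[
X_kq_j=\tau_j\cdot D^2u\,\sigma_k+p\cdot D\tau_j\,\sigma_k,\qquad
Lq_j=\tau_j\cdot Lp+p\cdot L\tau_j-2\sum_kX_k\tau_j\cdot X_kp .
\]
Since $|H_p||p|\le CS$, it follows that
\begin{gather}
|q-Xu|\le h\omega_h|p|,\qquad |Xq-X^2u|\le h\omega_h|W|+C\omega_h|p|,\label{qX}\\
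|Lq-\tau^TDf|\le C(|W|+S+h^{-1}\omega_h|p|).\label{Lq}
\end{gather}

\step{2. Use of the noncharacteristic condition.}
We have
\[
\hH(x,p)=\tr(X^2u)+f-\partial_tu,\qquad \sigma_{jk}\cdot p=X_jX_ku-X_kX_ju .
\]
Hence \eqref{NC}, together with $|H|\le|\hH|+C|p|$, gives
\begin{equation}\label{key}
S\le C\big(1+|X^2u|+|Xu|+|f|+|\partial_tu|\big).
\end{equation}

\step{3. The auxiliary function.}
Take $h=K^{-1/2}$ and, with $\Lambda\ge1$ to be chosen,
\[
\Phi=P^2+\Lambda K^2(u-\min u)^2,\qquad P^2=|p|^2+K|q|^2.
\]
By \eqref{qX}, $P^2$ and $|p|^2+K|Xu|^2$ are within a factor $2$ of each other,
and similarly $|Df|^2+K|\tau^TDf|^2\le2\|f\|_K^2$. We compute
\[
\tfrac12L\Phi=p\cdot Lp+Kq\cdot Lq+\Lambda K^2(u-\min u)Lu
-|W|^2-K|Xq|^2-\Lambda K^2|Xu|^2 .
\]
Let $Y=K|Xu|+(1+\omega_h\sqrt K)S$. Then $|p|+K|q|\le Y$ and
$S+h^{-1}\omega_h|p|\le Y$. By \eqref{Lup} and \eqref{Lq},
\begin{align*}
p\cdot Lp+Kq\cdot Lq&\le2P\|f\|_K+CY(|W|+Y)\\
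&\le2P\|f\|_K+\tfrac12|W|^2+CK^2|Xu|^2+C(1+K\omega_h^2)S^2 .
\end{align*}
Put $M=1+|f|_\infty+|\partial_tu|_\infty$. By \eqref{qX} and \eqref{key},
\begin{align*}
K|Xq|^2&\ge\tfrac K2|X^2u|^2-2\omega_h^2|W|^2-CK\omega_h^2S^2\\
&\ge cKS^2-CK(|Xu|^2+M^2)-\tfrac12|W|^2-CK\omega_h^2S^2 .
\end{align*}
The terms in $|W|^2$ cancel. With a constant $C_2$ depending only on the data,
we get
\begin{align*}
\tfrac12L\Phi\le{}&-\big(cK-C_2(1+K\omega_h^2)\big)S^2-(\Lambda-C_2)K^2|Xu|^2\\
&+CKM^2+2P\|f\|_K+C\Lambda K^2\osc(u)(S+M).
\end{align*}

\step{4. Conclusion.}
Fix $\Lambda=C_2+1$. Choose $K_0$ so that $\omega_h\le1/2$ and
$C_2(K^{-1}+\omega_h^2)\le c/2$ for $K\ge K_0$. At a maximum point of $\Phi$
with $t>0$ we have $L\Phi\ge0$, and therefore
\[
S^2+K|Xu|^2\le C\big(M^2+PK^{-1}\|f\|_K+K\osc(u)(S+M)\big).
\]
The left-hand side is at least $P^2/2$. Young's inequality yields
$\Phi\le C(M+K\osc u+K^{-1}\|f\|_K)^2$ at this point. If instead the maximum
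is attained at $t=0$, it is at most $2\|u(\cdot,0)\|_K^2+\Lambda K^2(\osc u)^2$.
For stationary $u$, the first case always applies.
\end{proof}

We fix $K_0$ and $C_1$ so that Lemma~\ref{bern} applies to all the
approximations of Section~\ref{sec:approx}.

\begin{lem}\label{res}
Assume \eqref{std} and \eqref{NC}. Let $\lambda>0$ and $g\in W^{1,\infty}(\T^N)$.
The equation $\lambda v+F[v]=g$ has a unique continuous solution. It is
Lipschitz and, for $K\ge\max(K_0,2C_1\lambda)$,
\begin{equation}\label{resest}
\|v\|_K\le2C_1\big(1+|g-\lambda v|_\infty+K\osc v+K^{-1}\|g\|_K\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $H$ has linear growth. Apply Lemma~\ref{bern} to the smooth
approximations $v^\delta$, with $f=g^\delta-\lambda v^\delta$. The term
$C_1\lambda K^{-1}\|v^\delta\|_K$ is absorbed on the left, and $\delta\to0$
gives \eqref{resest}. In general, replace $H$ by its truncation $H^\rho$.
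Since $|\lambda v|\le|g|_\infty+C_0$, the resulting gradient bound does not
depend on $\rho$. For large $\rho$ we obtain a Lipschitz solution of the
original equation. It is unique by Section~\ref{sec:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grad}]
Suppose that $f-M\le F[u]\le f+M$ with $f$ Lipschitz, and let $K\ge K_0$.
We claim that there is a Lipschitz function $w$ with
\begin{equation}\label{interp}
|u-w|_\infty\le CM/K,\qquad
\|w\|_K\le C\big(1+M+|f|_\infty+K\osc u+K^{-1}\|f\|_K\big).
\end{equation}
For $M=0$ this gives (i). For $f=0$ it gives
\[
|u(x)-u(y)|\le CM/K+C(1+M+K\osc u)|x-y|,
\]
and (ii) follows by taking $K=K_0+\big(M/(|x-y|\osc u)\big)^{1/2}$.

Set $K_j=2^jK$ and $\lambda_j=K_j/(8C_1)$. Let $\tilde u$ be Lipschitz,
$\eta=|u-\tilde u|_\infty$ and $J\ge1$. Starting from $w_J=\tilde u$, define
$w_{J-1},\dots,w_0$ by Lemma~\ref{res}:
\[
\lambda_jw_{j-1}+F[w_{j-1}]=f+\lambda_jw_j .
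\]
The comparison principle gives
$|u-w_{j-1}|_\infty\le|u-w_j|_\infty+M/\lambda_j$. Hence
\begin{equation}\label{ej}
|u-w_j|_\infty\le\eta+M/\lambda_j,\qquad0\le j\le J.
\end{equation}
Let $B=1+M+|f|_\infty+K(\osc u+\eta)+K^{-1}\|f\|_K$. By \eqref{ej}, both
$|f+\lambda_j(w_j-w_{j-1})|_\infty$ and $K_j\osc w_{j-1}$ are at most $C2^jB$.
Also $K_j^{-1}\|f\|_{K_j}\le B$. So \eqref{resest} yields
\[
\|w_{j-1}\|_{K_{j-1}}\le\|w_{j-1}\|_{K_j}\le C2^jB+\tfrac14\|w_j\|_{K_j}.
\]
By iteration, $\|w_0\|_K\le CB+4^{-J}2^{J/2}\|\tilde u\|_K$. Let $J\to\infty$ and
then $\eta\to0$. Ascoli's theorem and \eqref{ej} with $j=0$ give
\eqref{interp}.
\end{proof}

\subsection{Necessity of the noncharacteristic condition}

\begin{thm}\label{iff}
Assume \eqref{std}, and that $H(x,\cdot)$ is positively homogeneous of degree
one. The following are equivalent.
\begin{itemize}
\item[(a)] $\hH$ does not vanish on $\Sigma$.
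\item[(b)] Condition \eqref{NC} holds for some $\nu$ and $C_0$.
\item[(c)] There is $C$ such that, for all $u\in C^2(\T^N)$ and all $x,y$,
\[
|u(x)-u(y)|\le C\big(|F[u]|_\infty\osc(u)\,|x-y|\big)^{1/2}+C\big(|F[u]|_\infty+\osc u\big)|x-y|.
\]
\end{itemize}
\end{thm}

We need a function which is almost constant along the $X_k$ near a
characteristic point. It will be used again for the oscillation bound.

\begin{lem}\label{quad}
Let $(0,p_0)\in\Sigma$ and let $V$ be the range of $\sigma(0)$. Write
$x=x'+x''$ with $x'\in V$ and $x''\in V^\perp$. There is a symmetric
endomorphism $Q$ of $V$ such that $\varphi(x)=p_0\cdot x+\frac12Qx'\cdot x'$
satisfies
\begin{equation}\label{phi}
\tr(A(0)D^2\varphi)=-b(0)\cdot p_0,\qquad|X\varphi(x)|\le C|x''|+o(|x|)\quad\text{as }x\to0.
\end{equation}
\end{lem}

\begin{proof}
The bilinear form
$(a,\tilde a)\mapsto-\sum_{j,k}a_j\tilde a_k\,p_0\cdot D\sigma_j(0)\sigma_k(0)$
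on $\R^n$ is symmetric, because $p_0\cdot\sigma_{jk}(0)=0$. It vanishes when
$\sigma(0)\tilde a=0$. Hence it equals $Q\sigma(0)a\cdot\sigma(0)\tilde a$ for a
symmetric $Q$. Its trace is $-b(0)\cdot p_0$, which is the first identity.
Since $\sigma_j(0)\cdot p_0=0$,
\[
X_j\varphi(x)=p_0\cdot D\sigma_j(0)x+\sigma_j(0)\cdot Qx'+o(|x|)
=p_0\cdot D\sigma_j(0)x''+o(|x|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
Compactness and homogeneity show that (a) implies (b). To deduce (c) from (b),
apply Theorem~\ref{grad}(ii) to $tu$ and let $t\to\infty$.

Suppose that (a) fails, say $\hH(0,p_0)=0$ with $(0,p_0)\in\Sigma$. Then the
function $\varphi$ of Lemma~\ref{quad} satisfies $F[\varphi](0)=0$. Let
$\chi\ge0$ be smooth, supported in the unit ball and equal to $1$ near $0$.
For $\eta\in(0,1)$ and small $r>0$, put
\[
\zeta(x)=\chi(x'/r)\chi(x''/r^{3/2}),\qquad\delta=\eta r^2,\qquad
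u=\delta\,\zeta\,g(\varphi/\delta),\qquad g=\tanh,
\]
and extend $u$ periodically. On the support of $\zeta$, the projections of the
$\sigma_k$ on $V^\perp$ are $O(r)$. Therefore
\[
|D\zeta|\le Cr^{-3/2},\quad|X\zeta|\le Cr^{-1},\quad|\tr(AD^2\zeta)|\le Cr^{-2},
\quad|X\varphi|=o(r),\quad F[\varphi]=o(1)
\]
there, as $r\to0$. Since $\zeta g'\ge0$ and $H$ is homogeneous and Lipschitz in
$p$,
\[
F[u]=\zeta g'F[\varphi]-\delta^{-1}\zeta g''|X\varphi|^2-2g'X\varphi\cdot X\zeta
-\delta g\tr(AD^2\zeta)+O(\delta|D\zeta|).
\]
Thus $\limsup_{r\to0}|F[u]|_\infty\le C\eta$, with $C$ independent of $\eta$.
Moreover $\osc u\le2\delta$ and, for small $r$,
$u(\delta p_0)-u(0)=\delta\tanh1$. Property (c) would give
$\tanh1\le C\sqrt\eta$, which is false for small $\eta$.
\end{proof}

\subsection{Oscillation bounds and the ergodic problem}

\begin{thm}\label{erg}
Assume \eqref{std} and \eqref{Co}. For $\e\in(0,1]$, equation \eqref{AE} has a
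unique continuous solution, and $|D\phi^\e|_\infty\le C$ with $C$ independent
of $\e$. There is a unique $c\in\R$ such that $F[v]=c$ has a continuous
solution on $\T^N$. All such solutions are Lipschitz, and
$|\e\phi^\e+c|\le C\e$.
\end{thm}

Condition \eqref{Co} says that $H\ge G_0-C_0$, where
\[
G_0(x,p)=\nu|p|-b(x)\cdot p-C_0R(x,p).
\]
We first prove a strong maximum principle for $G_0$, and then an oscillation
bound. The parameter $d$ below is needed for systems.

\begin{lem}\label{smp}
Let $d\ge0$. Let $w\in C(\T^N)$ satisfy $\max w=0$ and
$-\tr(AD^2w)+G_0(x,Dw)+dw\le0$. Then $w\equiv0$.
\end{lem}

\begin{proof}
Suppose that $Z=\{w=0\}$ is not all of $\T^N$. Projecting an outside point on
$Z$ gives a point of $Z$, which we take to be $0$, and a unit vector $p_0$
such that
\begin{equation}\label{normal}
p_0\cdot x\le C|x|^2\qquad\text{for $x\in Z$ near $0$.}
\end{equation}

\step{1. The normal is characteristic.}
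By Lemma~\ref{bony}, $\sigma(0)^Tp_0=0$ and $Z$ is invariant under the flow of
$\sigma a$ for every $a\in\R^n$. The flow of a $C^1$ field $Y$ is
$x+tY(x)+\frac{t^2}2DY(x)Y(x)+o(t^2)$, uniformly in $x$. Following
$\sigma_j,\sigma_k,-\sigma_j,-\sigma_k$ from $0$, each for a time $t$, we
therefore reach a point $t^2\sigma_{jk}(0)+o(t^2)$ of $Z$. By \eqref{normal},
$p_0\cdot\sigma_{jk}(0)\le0$, and antisymmetry in $j,k$ gives equality. So
$(0,p_0)\in\Sigma$. Let $\varphi$ be given by Lemma~\ref{quad}.

\step{2. An upper bound for $\varphi$ on $Z$.}
Let $x\in Z$ be close to $0$. Choose $a$ with $\sigma(0)a=x'$ and
$|a|\le C|x|$, and solve $\dot y=-\sigma(y)a$, $y(0)=x$. For $s\in[0,1]$,
\[
y(s)\in Z,\qquad y(s)=(1-s)x'+x''+O(|x|^2).
\]
By \eqref{normal}, $\varphi(y(1))\le C|y(1)|^2\le C|x''|^2+o(|x|^2)$. By
\eqref{phi},
\[
\Big|\frac d{ds}\varphi(y(s))\Big|\le|a|\,|X\varphi(y(s))|\le C|x||x''|+o(|x|^2).
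\]
Hence, for every $\eta>0$, there is $C_\eta$ such that
$\varphi(x)\le\eta|x|^2+C_\eta|x''|^2$ for $x\in Z$ near $0$.

\step{3. Conclusion.}
The function $\psi=\varphi-2\eta|x|^2-C_\eta|x''|^2$ is negative on
$Z\setminus\{0\}$ near $0$. Lemma~\ref{bony}(i) and \eqref{phi} give
\[
0\ge\tr(A(0)D^2\psi)+G_0(0,-p_0)=\big(-b(0)\cdot p_0-4\eta\tr A(0)\big)+\big(\nu+b(0)\cdot p_0\big).
\]
This is false for small $\eta$.
\end{proof}

\begin{lem}\label{osc}
Assume \eqref{std} and \eqref{Co}, and let $d\ge0$. There is $C$, depending
only on $\sigma,\nu,C_0,d$, such that $\osc u\le C(1+M)$ whenever $M\ge0$,
$u\in C(\T^N)$ and
\[
-M-d(u-\min u)\le F[u]\le M+d(\max u-u).
\]
\end{lem}

\begin{proof}
Otherwise there are $H_k,u_k,M_k$ as in the statement with
$\osc u_k\ge k(1+M_k)$. By Theorem~\ref{grad}(ii), the functions
$w_k=(u_k-\max u_k)/\osc u_k$ are bounded in $C^{0,1/2}$. They satisfy
\[
-\tr(AD^2w_k)+G_0(x,Dw_k)+dw_k\le(C_0+M_k)/\osc u_k .
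\]
A subsequence converges uniformly to a function with maximum $0$ and minimum
$-1$, in contradiction with Lemma~\ref{smp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{erg}]
Lemma~\ref{res} provides $\phi^\e$. Since $|\e\phi^\e|\le C_0$, it also gives
$|D\phi^\e|_\infty\le C(1+\osc\phi^\e)$, and Lemma~\ref{osc} bounds the
oscillation. Along a sequence $\e\to0$, $\phi^\e-\phi^\e(0)\to v$ and
$-\e\phi^\e\to c$ uniformly, and $F[v]=c$ by stability. If $(c,v)$ is any
continuous solution, comparing $\phi^\e$ with $v-\max v-c/\e$ and
$v-\min v-c/\e$ gives $|\e\phi^\e+c|\le\e\osc v$. So $c$ is unique. Finally,
$v$ is Lipschitz by Theorem~\ref{grad}(i).
\end{proof}

\begin{rem}
Approximating $f$ uniformly by Lipschitz functions, and using Lemma~\ref{osc}
and Theorem~\ref{grad}(ii), one solves $F[v]=c+f$ with $v\in C^{0,1/2}$ for
every continuous $f$. Also, $H(x,P+\cdot)$ satisfies the assumptions of
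Theorem~\ref{erg} for every $P\in\R^N$. So the cell problem of periodic
homogenization always has a Lipschitz solution, as required by the perturbed
test function method \cite{ev92}.
\end{rem}

\subsection{Comments on the assumptions, examples and extensions}

Assumption \eqref{std} holds for
$H=\inf_\alpha\sup_\beta\{B_{\alpha\beta}(x)\cdot p-f_{\alpha\beta}(x)\}$ with
coefficients bounded in $W^{1,\infty}$. It still holds after adding
$a(x)|p|^\gamma$, with $\gamma\ge1$ and $a>0$ Lipschitz. If $H$ has linear
growth, then $\hH(x,tp)/t$ is equicontinuous in $(x,p)$ for $|p|=1$ and
$t\ge1$. So \eqref{Co} is equivalent to
\[
\liminf_{t\to\infty}\ \inf_{(x,p)\in\Sigma}\ t^{-1}\hH(x,tp)>0 .
\]

\begin{ex}
Under \eqref{std}, condition \eqref{Co} holds in each of these cases.
\begin{itemize}
\item $H/|p|\to\infty$ uniformly, and $\sigma$ is arbitrary.
\item $H\ge-C(1+|p|)$, and the $X_k$ and $[X_j,X_k]$ span $\R^N$ at each point.
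This includes the uniformly elliptic case.
\item $H\ge\nu|p|-C$ and $\sigma=a(x)\bar\sigma$, with $a\in C^1$ scalar and
$\bar\sigma$ a constant matrix. Indeed $|b\cdot p|\le CR$.
\item The operators in \eqref{lpv}, with $\sigma\in C^2$ and $G\ge\nu|p|-C$.
Indeed $\hH=G$ for the first one, and
$\hH=G-\sum_k({\rm div}\,\sigma_k)\,\sigma_k\cdot p$ for the second one.
\end{itemize}
\end{ex}

In the next two examples $\osc\phi^\e\ge1/\e$. By the comparison used in the
proof of Theorem~\ref{erg}, the ergodic problem then has no continuous
solution.

\begin{ex}[Linear coercivity is optimal]\label{exgamma}
Let $\gamma\in(0,1)$ and $\kappa\in2\pi\mathbb N$. On $\T^2$, set
$Y=\frac1{2\pi}\sin(2\pi x_2)\partial_2$ and
\[
X_1=\cos(\kappa x_1)\partial_1+\sin(\kappa x_1)Y,\qquad
X_2=\sin(\kappa x_1)\partial_1-\cos(\kappa x_1)Y .
\]
Then $\mathcal L:=X_1^2+X_2^2=\partial_1^2+Y^2+\kappa Y$. Consider
\[
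\e\phi^\e-\mathcal L\phi^\e+G(D\phi^\e)=\Lambda\sin^2(\pi x_2),\qquad G(p)=(1+|p|^2)^{\gamma/2}-1 .
\]
Let $z=\cot(\pi x_2)$, so that $Yz=-z$. Let $\psi=-z^s$, where $s$ is an even
integer with $(s+1)\gamma\le s$. Then $-\mathcal L\psi=(s^2-\kappa s)z^s$ and
$G(D\psi)\le C_s(1+z^s)$. Choosing first $\kappa$ and then $\Lambda$ large,
\[
-\mathcal L\psi+G(D\psi)\le C_s-z^s\le\Lambda\sin^2(\pi x_2)-1\qquad\text{in }\{x_2\ne0\}.
\]
So $\e^{-1}+\psi$ is a smooth subsolution there, and it tends to $-\infty$ as
$x_2\to0$. Hence $\phi^\e\ge\e^{-1}$ on $\{x_2=1/2\}$. On the other hand,
$\mathcal L\sin^2(\pi x_2)\le C\sin^2(\pi x_2)$. At a maximum point of
$\phi^\e-j\sin^2(\pi x_2)$ we thus have
$\e\phi^\e\le(\Lambda+Cj)\sin^2(\pi x_2)$, and the right-hand side tends to $0$
as $j\to\infty$. Hence $\phi^\e\le0$ on $\{x_2=0\}$.
\end{ex}

\begin{ex}[The correction $b$ gives the exact threshold]\label{exito}
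On the cell $[-\frac12,\frac12]^2$, take $n=1$ and
$\sigma(x)=\chi(|x|)x^\perp$, with $0\not\equiv\chi\in C_c^\infty(0,\frac12)$.
Take $H=a|p|-f(x)$ with a constant $a>0$. Here $b=-\chi^2x$. Let
$a_0=\max r\chi(r)^2$ be attained at $r_0$. If $a>a_0$, then \eqref{Co} holds
and the ergodic problem is solvable for every Lipschitz $f$.

Let now $a\le a_0$. Choose $f\ge0$ smooth, with $f(0)=0$ and $f=1$ on
$E=\{|x|\ge r_0\}$. Then $\e^{-1}\mathbf1_E$ is a subsolution of \eqref{AE}.
This is clear away from $\partial E$. A test function $\varphi$ touching it
from above at $x\in\partial E$ has $D\varphi=\mu x/r_0$ with $\mu\ge0$, and
$X_1^2\varphi\ge0$. Hence $F[\varphi]\le\mu(a-a_0)-1\le-1$, as required. Thus
$\phi^\e\ge\e^{-1}$ on $E$. But $A=0$ near the origin, so
$\e\phi^\e(0)\le f(0)=0$.
\end{ex}

We end with fully nonlinear equations. The function $\Phi$ of
Lemma~\ref{bern} is no longer suitable, since the commutators created by one
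diffusion cannot be paid for by another. We keep them small by using a penalty
with large curvature and bounded slope.

\begin{thm}\label{bell}
Let $(F_\theta)_{\theta\in\Theta}$ be a finite family of operators satisfying
\eqref{std} and \eqref{NC}, one of which satisfies \eqref{Co}. For
$\e\in(0,1]$, the equation $\e\phi^\e+\max_\theta F_\theta[\phi^\e]=0$ has a
unique continuous solution, and $|D\phi^\e|_\infty\le C$ with $C$ independent
of $\e$. The equation $\max_\theta F_\theta[v]=c$ has a Lipschitz solution for
a unique $c$.
\end{thm}

\begin{proof}
\step{1. Reduction.}
By Section~\ref{sec:approx}, we may work with smooth data and a smooth solution
$u$ of
\begin{equation}\label{soft}
\e u+\delta\log\sum_\theta e^{F_\theta[u]/\delta}=0,\qquad0<\delta\le1.
\end{equation}
It suffices to prove that $\ell:=|Du|_\infty\le K^3(1+\osc u)$, for some $K$
depending only on the data and on the cardinality of $\Theta$. Indeed, since
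$|\e u|\le C$, this bound allows us to remove the approximations. Then
$\phi^\e$ satisfies $F_\theta[\phi^\e]\le C$ for the coercive $\theta$, and the
functions $(\phi^\e-\max\phi^\e)/\osc\phi^\e$ are equi-Lipschitz when
$\osc\phi^\e\ge1$. The proofs of Lemma~\ref{osc} and Theorem~\ref{erg} now
apply.

Put $f_\theta=F_\theta[u]$ and $\pi_\theta=e^{(f_\theta+\e u)/\delta}$. From
\eqref{soft}, $|\e u|\le C$, and $s^2e^{s/\delta}\le\delta^2$ for $s\le0$, we get
\begin{equation}\label{pi}
\sum_\theta\pi_\theta=1,\qquad\sum_\theta\pi_\theta Df_\theta=-\e Du,\qquad
\sum_\theta\pi_\theta f_\theta^2\le C .
\end{equation}

\step{2. The auxiliary function.}
Suppose that $\ell\ge K^3(1+\osc u)$, with $K$ large. We use the notation of
Lemma~\ref{bern}, indexed by $\theta$, with $h=1/K$. Let $\gamma\ge0$ be smooth,
convex and Lipschitz on $\R^n$, with $\gamma(q)=|q|^2$ for $|q|\le1$. Set
\[
g(q)=\ell^2K^{-1}\gamma(Kq/\ell),\qquad
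\Phi=|p|^2+\sum_{\theta}g(q_{\theta})+K^3(u-\min u)^2 .
\]
Then $|Dg|\le C\ell$, and $D^2g=2KI$ for $|q|\le\ell/K$. We work at a maximum
point of $\Phi$. There $\ell^2\le\Phi\le C\ell|p|+\ell^2/2$, so
$|p|\ge\ell/C$.

The vector $\xi=2p+\sum_\theta\tau_\theta Dg(q_\theta)$ satisfies
$|\xi|\le C\ell$. Estimate \eqref{Lq} holds for $L_\theta q_{\theta'}$ for all
$\theta,\theta'$, since it uses only the bounds on $\tau_{\theta'}$. The
definition of $f_\theta$ gives $S_\theta\le C(\ell+|W_\theta|+|f_\theta|)$.
Using \eqref{Lup}, \eqref{Lq}, $K^3\osc u\le\ell$ and the convexity of $g$, we
obtain
\begin{equation}\label{Lth}
0\le L_\theta\Phi\le\xi\cdot Df_\theta-|W_\theta|^2+C(1+K\omega_h)\ell^2+Cf_\theta^2-\Gamma_\theta,
\end{equation}
where
$\Gamma_\theta=\sum_kD^2g(q_\theta)X_{\theta,k}q_\theta\cdot X_{\theta,k}q_\theta+2K^3|X_\theta u|^2$.

\step{3. Conclusion.}
If $|q_\theta|>\ell/K$, then $|X_\theta u|\ge\ell/(2K)$ by \eqref{qX}, so
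$\Gamma_\theta\ge K\ell^2/2$. Otherwise
$\Gamma_\theta\ge2K(|X_\theta q_\theta|^2+|X_\theta u|^2)$, and we use
\eqref{qX}, \eqref{key} and $S_\theta\ge\ell/C$. In both cases,
\[
\Gamma_\theta\ge cK\ell^2-|W_\theta|^2-CK\omega_h^2\ell^2-CK(1+f_\theta^2).
\]
Insert this in \eqref{Lth}, multiply by $\pi_\theta$ and sum. By \eqref{pi},
\[
cK\ell^2\le C(1+K\omega(1/K))\ell^2+CK .
\]
Since $\ell\ge K^3$, this is impossible for large $K$.
\end{proof}

\section{Asymmetric systems}\label{sec:sys}

We write $F_i$ for the operator associated with $(\sigma_i,H_i)$. The constant
matrix $\mathcal D=(d_{ij})$ is assumed to be irreducible, with $d_{ij}\le0$
for $i\ne j$ and $\sum_jd_{ij}=0$. By the Perron--Frobenius theorem, its kernel
consists of the constant vectors, and its range is $\xi^\perp$ for a vector
$\xi$ with positive components. We assume that
\begin{equation}\label{hsys}
\left\{\begin{array}{l}
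\text{every $F_i$ satisfies \eqref{std}, $F_1$ satisfies \eqref{Co}, and}\\
\text{either (a) every $F_i$ satisfies \eqref{NC}, or (b) every $H_i$ has linear growth.}
\end{array}\right.
\end{equation}
In case (b), no ellipticity or coercivity is required of $F_2,\dots,F_m$.

\subsection{Uniform bounds and the ergodic problem}

Consider
\begin{equation}\label{AEs}
\e\phi^\e_i+F_i[\phi^\e_i]+\sum_jd_{ij}\phi^\e_j=0\quad\text{in }\T^N,\qquad1\le i\le m,
\end{equation}
and let $[\,\cdot\,]_\alpha$ denote the H\"older seminorm.

\begin{thm}\label{sys}
Assume \eqref{hsys}. There are $C$ and $\alpha\in(0,1]$, with $\alpha=1$ in
case (a), such that, for $\e\in(0,1]$, system \eqref{AEs} has a unique
continuous solution and
\[
|\phi^\e_i-\phi^\e_j|_\infty+[\phi^\e_i]_\alpha\le C\qquad\text{for all }i,j.
\]
Problem \eqref{E} has a solution $(c,v)\in\R\times C^{0,\alpha}(\T^N)^m$, and
$c$ is unique.
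\end{thm}

\begin{proof}
In case (a), the bounds below depend only on the $\sigma_i$, $\nu$, $C_0$ and
$\mathcal D$. By truncation we may therefore assume linear growth in both
cases. Then $\phi=\phi^\e$ exists and $|\e\phi_i|\le C_0$.

\step{1. Oscillation.}
Let $z_j=\max\phi_j$. At a maximum point $x$ of $\phi_i$,
$(\mathcal Dz)_i\le\sum_jd_{ij}\phi_j(x)\le2C_0$. Since
$\xi\cdot\mathcal Dz=0$, the vector $\mathcal Dz$ is bounded, so
$|z_i-z_j|\le C$. The same argument applies to the minima. The first equation
then gives
\[
-C-d_{11}(\phi_1-\min\phi_1)\le F_1[\phi_1]\le C+d_{11}(\max\phi_1-\phi_1).
\]
By Lemma~\ref{osc}, $\osc\phi_1\le C$. Hence $|\phi_i(x)-\phi_j(y)|\le C$ for
all $i,j,x,y$, and the coupling terms are bounded.

\step{2. Case (a).}
Apply Lemma~\ref{bern} to each component of the smooth approximations, with
$f_i=-\e\phi_i-\sum_jd_{ij}\phi_j$. For small $\delta$, Step 1 and uniform
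convergence bound $|f_i|$ and $\osc\phi_i$. Moreover
$\|f_i\|_K\le C\sqrt K\max_j|D\phi_j|_\infty$. Hence
\[
\max_i|D\phi_i|_\infty\le CK+CK^{-1/2}\max_j|D\phi_j|_\infty,
\]
and we conclude by fixing $K$ large.

\step{3. Case (b).}
Step 1 and Theorem~\ref{grad}(ii) give $[\phi_1]_{1/2}\le C$. Since the range
of $\mathcal D$ is $\xi^\perp$, there is $\mu\in\R^m$ with all $\mu_i\ge1$ and
$(\mathcal D\mu)_i=1$ for $i\ge2$. Let $\alpha\le1/2$ and let $L$ be large.
Suppose that
\[
\max_{i,x,y}\big\{\phi_i(x)-\phi_i(y)-L\mu_i|x-y|^\alpha\big\}>0 .
\]
The maximum is attained at some $i\ge2$ and $x,y$ with $r=|x-y|\in(0,\sqrt N]$.
The signs of the $d_{ij}$ and maximality in $i$ give
\[
\sum_jd_{ij}(\phi_j(x)-\phi_j(y))\ge L(\mathcal D\mu)_ir^\alpha=Lr^\alpha .
\]
We apply the theorem of sums \cite[Theorem 3.2]{cil92} to the $i$th equation.
The gradient of $z\mapsto L\mu_i|z|^\alpha$ at $x-y$ has norm
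$\alpha L\mu_ir^{\alpha-1}$, and its Hessian is at most
$\alpha L\mu_ir^{\alpha-2}I$. Therefore
\[
Lr^\alpha\le\alpha L\mu_ir^{\alpha-2}|\sigma_i(x)-\sigma_i(y)|^2
+Cr(1+\alpha L\mu_ir^{\alpha-1})\le C\alpha Lr^\alpha+Cr,
\]
with $C$ independent of $\alpha$ and $L$. This is false if $\alpha$ is small
and $L$ is large.

\step{4. The ergodic problem.}
Along a sequence $\e\to0$, $\phi_i^\e-\phi_1^\e(0)\to v_i$ and
$-\e\phi_i^\e\to c$ uniformly, with $c$ independent of $i$. By stability,
$(c,v)$ solves \eqref{E}. Uniqueness of $c$ follows as in Theorem~\ref{erg}.
\end{proof}

\subsection{Large time behavior}

\begin{thm}\label{ltb}
Assume \eqref{hsys}, and let $c,\alpha$ be as in Theorem~\ref{sys}.
\begin{itemize}
\item[(i)] For every $u_0\in C(\T^N)^m$, system \eqref{C} has a unique
continuous solution, and $u+ct$ is bounded and uniformly continuous. If $u_0$
is smooth, $[u_i(\cdot,t)]_\alpha$ is bounded independently of $t$.
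\item[(ii)] Suppose that $\emptyset$ and $\T^N$ are the only closed sets which
are invariant under the flows of all the columns of $\sigma_1,\dots,\sigma_m$.
Then the solution of \eqref{E} is unique up to the addition of a constant, and
\eqref{conv} holds for one of these solutions.
\end{itemize}
\end{thm}

\begin{proof}
Replacing $H_i$ by $H_i-c$, we assume $c=0$. Let $v$ be given by
Theorem~\ref{sys}.

\step{1. Smooth initial data.}
In case (a), we truncate the $H_i$ at a level $\rho>|Dv|_\infty$; no constant
below depends on $\rho$. Comparison with $v\pm C$ bounds $u$. Comparison with
$u_0\pm Ct$ and invariance under time translation bound $\partial_tu$. The
latter bound also holds for the smooth approximations, which converge
uniformly on bounded time intervals.

In case (a), we apply Lemma~\ref{bern} on $[0,T]$ as in Step 2 of the previous
proof. We obtain a gradient bound independent of $T$ and $\rho$, so the
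truncation can be removed.

In case (b), $u_1$ is Lipschitz in time, so $|F_1[u_1(\cdot,t)]|\le C$ for
every $t>0$. Theorem~\ref{grad}(ii) bounds $[u_1(\cdot,t)]_{1/2}$. We then repeat
Step 3 of the previous proof with
\[
u_i(x,t)-u_i(y,t)-L\mu_i|x-y|^\alpha-\eta/(T-t),\qquad\eta>0 .
\]
For large $L$, a positive maximum cannot occur at $t=0$, and the time
derivatives contribute a term of the good sign \cite[Theorem 8.3]{cil92}.

\step{2. Continuous initial data.}
Let $u^k$ be the solutions with smooth data $u_0^k\to u_0$. By
Section~\ref{sec:comp}, every continuous solution $u$ with data $u_0$
satisfies $|u-u^k|_\infty\le|u_0-u_0^k|_\infty$, and $(u^k)$ is a Cauchy
sequence. This proves (i). It also shows that it is enough to prove
\eqref{conv} for smooth $u_0$. By Step 1, we may then assume that the $H_i$
have linear growth.

\step{3. Convergence.}
By comparison, $\max_{i,x}(u_i(x,t)-v_i(x))$ decreases to a limit $\ell$. Choose
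$t_k\to\infty$ such that $u(\cdot,\cdot+t_k)$ converges locally uniformly on
$\T^N\times\R$ to a solution $\bar u$. Set $w=\bar u-v-\ell$. Then
$\max_{i,x}w_i(x,t)=0$ for every $t$ and, by Section~\ref{sec:comp},
\[
\partial_tw_i-\tr(A_iD^2w_i)-C|Dw_i|+\sum_jd_{ij}w_j\le0 .
\]
If $w_i(x,t)=0$, the test function $0$ gives $w_j(x,t)=0$ whenever
$d_{ij}\ne0$. By irreducibility, all the $w_i$ have the same zero set $Z$.
Since $\sum_jd_{ij}w_j\ge d_{ii}w_i$, Lemma~\ref{bony} applies to each $w_i$ in
the variables $(x,t)$. Every time slice of $Z$ is thus closed, nonempty and
invariant under all the fields. So $w\equiv0$ and $u(\cdot,t_k)\to v+\ell$.
By comparison, $u(\cdot,t)\to v+\ell$ as $t\to\infty$. Taking another solution
of \eqref{E} as initial datum gives the uniqueness statement.
\end{proof}

\subsection{Examples}

The hypothesis of Theorem~\ref{ltb}(ii) holds if $\sum_iA_i>0$ on $\T^N$,
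because an exterior normal to an invariant set lies in the kernel of every
$A_i$. This covers \eqref{model}. By contrast, \cite{ln16} requires one of the
$A_i$ to be positive definite at each point. The hypothesis also holds if the
fields are smooth and jointly satisfy H\"ormander's condition of any step.

It can even hold with a single field. Every solution of
\[
\partial_tu-(e\cdot D)^2u+H(x,Du)=0
\]
satisfies \eqref{conv} if the coordinates of $e\in\R^N$ are rationally
independent and $H\ge\nu|p|-C$ satisfies \eqref{std}. The hypothesis cannot be
dropped: as observed in \cite{ln14}, $\sin(x_1+x_2-t)$ solves this equation
for $e=(1,-1)$ and $H(p)=|p+(1,1)|/\sqrt2-1$.

\section{Appendix}

\subsection{Comparison principles}\label{sec:comp}

We use the following standard facts \cite{cil92,ik91}. Assume \eqref{std} with
linear growth. The comparison principle holds between semicontinuous sub- and
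supersolutions of $\lambda v+F[v]=g$ (with $\lambda>0$ and $g$ continuous), of
the discounted Bellman equation, of \eqref{AEs} and of \eqref{C}. Each of these
problems has a unique continuous solution. The same doubling of variables
shows that the difference $w$ of two solutions of the evolution system
satisfies $\partial_tw_i-\tr(A_iD^2w_i)-C|Dw_i|+\sum_jd_{ij}w_j\le0$.

Without linear growth, comparison remains true when one of the two functions
is Lipschitz in $x$, uniformly in $t$, since only bounded gradients then
appear in the proof. See \cite[Appendix]{ln16}.

\subsection{Approximation}\label{sec:approx}

For $\rho\ge\max(1,2C_0/\nu)$, the \emph{truncation} of $H$ is
\[
H^\rho(x,p)=H(x,p)\ \text{ if }|p|\le\rho,\qquad
H^\rho(x,p)=\frac{|p|}\rho H\Big(x,\rho\frac p{|p|}\Big)\ \text{ if }|p|\ge\rho .
\]
It has linear growth. For $|p|\ge\rho$, differentiation gives
\[
|H^\rho_x|+(1+|p|)|H^\rho_p|\le(6C_0+2)(|p|+|H^\rho|).
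\]
Since $b\cdot p$ and $R$ are homogeneous, \eqref{NC} and \eqref{Co} pass to
$H^\rho$ with $\nu/2$ in place of $\nu$. A solution of a truncated problem
whose Lipschitz constant in $x$ is less than $\rho$ solves the original
problem.

Let now $H$ have linear growth. Let $H^\delta$ and $g^\delta$ be the
mollifications of $H$ and $g$ at scale $\delta$. Let $\sigma^\delta$ be the
mollification of $\sigma$, completed by the $N$ columns of $\delta I$. Then
$|H^\delta-H|\le C\delta(1+|p|)$, $b^\delta\to b$ uniformly,
$R^\delta\ge R-o(1)|p|$, and $D\sigma^\delta$ has modulus $\omega$. So, for
small $\delta$, \eqref{std} and \eqref{NC} persist with constants depending only
on the original data.

The approximate problems are uniformly elliptic or parabolic, with smooth
coefficients and linear growth. They have smooth solutions, for smooth initial
data in the parabolic case; see \cite{lsu68}, and \cite{cc95} for the convex
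equation \eqref{soft}. By stability and Section~\ref{sec:comp}, these solutions
converge uniformly as $\delta\to0$, on bounded time intervals in the parabolic
case. Finally, for fixed $K$, the seminorms built with $\sigma^\delta$ satisfy
$\limsup\|g^\delta\|_K\le\|g\|_K$, and $\liminf\|v^\delta\|_K\ge\|v\|_K$ if
$v^\delta\to v$ uniformly.

\subsection{Propagation of maxima}

A unit vector $p_0$ is an \emph{exterior normal} to a closed set $Z$ at
$x_0\in Z$ if $p_0\cdot(x-x_0)\le C|x-x_0|^2$ for $x\in Z$ near $x_0$. Bony's
theorem \cite{bo69} states that $Z$ is invariant under the flow of a Lipschitz
vector field which is orthogonal to all its exterior normals. In the next
lemma, the underlying space is $\T^N$ or $\T^N\times\R$. In the second case,
$D$ includes $\partial_t$ and $\sigma$ is completed by a row of zeros.

\begin{lem}\label{bony}
Let $G$ be continuous and positively homogeneous of degree one in $p$, and let
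$d\ge0$. Let $w\le0$ be continuous and satisfy
$-\tr(AD^2w)+G(x,Dw)+dw\le0$. Set $Z=\{w=0\}$.
\begin{itemize}
\item[(i)] If $x_0\in Z$, $\psi\in C^2$, $\psi(x_0)=0$ and $\psi<0$ on
$Z\setminus\{x_0\}$ near $x_0$, then $\tr(AD^2\psi)+G(x,-D\psi)\le0$ at $x_0$.
\item[(ii)] Every exterior normal $p_0$ to $Z$ at $x_0$ satisfies
$\sigma(x_0)^Tp_0=0$, and $Z$ is invariant under the flow of $\sigma a$ for
every $a\in\R^n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $x_j$ maximize $jw+\psi$ on a small closed ball centered at $x_0$. The
maximum is nonnegative, so $x_j\to x_0$ and $jw(x_j)\to0$. Since $jw$ is a
subsolution, we may test it with $-\psi$ at $x_j$ and let $j\to\infty$.

(ii) For large $C$, the function $h=p_0\cdot(x-x_0)-C|x-x_0|^2$ is negative on
$Z\setminus\{x_0\}$ near $x_0$. Applying (i) to $h+\beta h^2$ bounds
$\beta|\sigma(x_0)^Tp_0|^2$ independently of $\beta>0$. So
$\sigma(x_0)^Tp_0=0$, and Bony's theorem applies.
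\end{proof}

\end{document}
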